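\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bL}{\boldsymbol{\Delta}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}

\title{\textbf{Exact correctors and uniform estimates in quasi-periodic homogenization of parabolic equations with large lower-order terms}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
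We study scalar parabolic equations with smooth coefficients that are quasi-periodic in space and time, in any dimension and with any number of frequencies. No smallness, reversibility or divergence-free condition is imposed. We show that for a dense $G_\delta$ set of spatial frequencies and every Diophantine time frequency, every viscous Hamilton--Jacobi equation with quadratic growth, convex or not, has smooth quasi-periodic correctors. For a given linear equation with a drift of order $\e^{-1}$ and a potential of order $\e^{-2}$, the admissible spatial frequencies contain an open dense set. For these we obtain an exact reduction to divergence form, a uniform Lipschitz estimate, Gaussian bounds and an $O(\e)$ convergence rate. Time-independent drifts are also treated. The conclusions are false for some frequencies.
\end{abstract}

\section{\bf Introduction}

The aim of this paper is to construct exact correctors for parabolic equations with time-dependent quasi-periodic coefficients and lower-order terms of arbitrary size, and to derive uniform estimates and convergence rates from them. Let $d,N\ge1$ and $\T^N=\R^N/\Z^N$. Fix a matrix $M\in\R^{N\times d}$ of spatial frequencies and a vector $\omega\in\R^N$ of time frequencies. We consider the nonlinear equation
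\begin{equation}\label{HJ}
\partial_tu=a(Mx+\omega t):\nabla^2u+H(Mx+\omega t,\nabla u),
\end{equation}
and the family of linear operators $\partial_t+\cL_\e$, where
\begin{equation}\label{Le}
\cL_\e=-a^\e:\nabla^2-\frac1\e\, b^\e\cdot\nabla-\frac1{\e^2}\,c^\e,
\qquad f^\e(x,t)=f\Big(\frac{Mx}{\e}+\frac{\omega t}{\e^2}\Big).
\end{equation}
The symmetric matrix $a$, the vector $b$ and the scalar $c$ are real and smooth on $\T^N$, so operators in divergence form are included. The Hamiltonian $H(\theta,p)$ is smooth on $\T^N\times\R^d$, and each of its derivatives grows at most polynomially in $p$. We assume that for some $K\ge1$,
\begin{equation}\label{struct}
K^{-1}I\le a\le KI,\qquad K^{-1}|p|^2-K\le H(\theta,p)\le K(1+|p|^2).
\end{equation}
Convexity of $H$ is not required. The vector $\omega$ is called Diophantine if, for some integers $K,\tau\geq 1$,
\begin{equation}\label{dio}
|\omega|\le K\quad\text{and}\quad|\omega\cdot k|\ge K^{-1}|k|^{-\tau}\quad\text{for all }k\in\Z^N\setminus\{0\}.
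\end{equation}
Almost every $\omega$ has this property.

Set $D_0=\omega\cdot\nabla_\theta$ and $D=(D_1,\dots,D_d)=M^T\nabla_\theta$. A function $p\cdot x+\lambda t+w(Mx+\omega t)$ solves \eqref{HJ} if $w$ solves the corrector equation
\begin{equation}\label{cell}
D_0w+\lambda=a:D^2w+H(\theta,p+Dw)\quad\text{in }\T^N.
\end{equation}
When $N>d+1$, this equation involves derivatives in only $d+1$ of the $N$ directions, and it need not have a solution. Our first result says that for generic frequencies it has one, whatever the size of the data.

\begin{theorem}\label{thm1}
There is a dense $G_\delta$ set $\mathcal G\subset\R^{N\times d}$, depending only on $N$ and $d$, with the following properties. Suppose that $\omega$ is Diophantine and that $a,H$ are as above.
\begin{enumerate}
\item If $M\in\mathcal G$, then for every $p\in\R^d$ there is a unique pair $\lambda=\overline H(p)\in\R$, $w=w_p\in C^\infty(\T^N)$ that solves \eqref{cell} with $\int_{\T^N}w=0$. Both $\overline H(p)$ and $w_p(\theta)$ are $C^\infty$ functions of their arguments.
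\item For each $R>0$ there is an open dense set $\mathcal O\supset\mathcal G$, depending on $\omega,a,H$ and $R$, such that the same conclusions hold for $M\in\mathcal O$ and $|p|<R$.
\end{enumerate}
\end{theorem}

A basic example is the integrated Burgers equation forced by $N$ traveling waves,
\[
\partial_tu=\nu\Delta u+\tfrac12|\nabla u|^2+\sum_{j=1}^NA_j\cos2\pi(\xi_j\cdot x+\omega_jt).
\]
One set of frequencies works for all viscosities $\nu>0$ and all amplitudes $A_j$.

For linear equations, the lower-order terms can be removed exactly.

\begin{theorem}\label{thm2}
Let $\cL_\e$ be given by \eqref{Le}, and let $\omega$ be Diophantine. There is an open dense set $\mathcal O\supset\mathcal G$ such that the following holds for each $M\in\mathcal O$. There exist $\lambda\in\R$, $v\in\R^d$ and smooth functions on $\T^N$, namely a scalar $\phi>0$, a vector $\zeta$ and a uniformly elliptic matrix $A$, all independent of $\e$, for which the substitution
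\begin{equation}\label{subst}
u(x,t)=e^{\lambda t/\e^2}\phi^\e(x,t)\,V\big(X_\e(x,t),t\big),\qquad X_\e(x,t)=x-\frac{vt}{\e}+\e\zeta^\e(x,t),
\end{equation}
transforms $(\partial_t+\cL_\e)u=0$ into
\begin{equation}\label{divform}
\partial_tV-\dv\Big[A\Big(\frac{My}{\e}+\frac{(\omega+Mv)t}{\e^2}\Big)\nabla V\Big]=0.
\end{equation}
The maps $X_\e(\cdot,t)$ are diffeomorphisms of $\R^d$, bi-Lipschitz uniformly in $\e$ and $t$. The matrix $A$ need not be symmetric.
\end{theorem}

The next theorem contains the resulting estimates. They are stated on the moving cylinders
\[
Q_r^\e(x_0,t_0)=\big\{(x,t):\ t_0-r^2<t<t_0,\ |x-x_0-v(t-t_0)/\e|<r\big\}.
\]

\begin{theorem}\label{thm3}
In the setting of Theorem \ref{thm2}, let $0<\e\le1$. For a solution $u_\e$ of $(\partial_t+\cL_\e)u_\e=0$, put $U_\e=e^{-\lambda t/\e^2}u_\e/\phi^\e$. The following estimates hold with $C$ depending only on $a,b,c,M$ and $\omega$.
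\begin{enumerate}
\item If $u_\e$ is a solution in $Q_{2r}^\e=Q^\e_{2r}(x_0,t_0)$, where $r>0$, then
\[
\|\nabla U_\e\|_{L^\infty(Q_r^\e)}\le\frac Cr\Big(\fint_{Q_{2r}^\e}|U_\e|^2\Big)^{1/2}.
\]
\item Let $\Gamma_\e$ be the fundamental solution of $\partial_t+\cL_\e$. For $t>s$ and $z=x-y-v(t-s)/\e$,
\[
\frac{e^{-C|z|^2/(t-s)}}{C(t-s)^{d/2}}\le e^{-\lambda(t-s)/\e^2}\,\Gamma_\e(x,t;y,s)\le\frac{Ce^{-|z|^2/(C(t-s))}}{(t-s)^{d/2}}.
\]
\item There is a constant elliptic matrix $\widehat A$ with the following property. Let $f\in C_b^4(\R^d)$. Suppose that $u_\e$ is the solution in $\R^d\times(0,\infty)$ with $U_\e$ bounded and $U_\e(\cdot,0)=f$, and that $u_0$ is the bounded solution of $\partial_tu_0=\widehat A:\nabla^2u_0$ with $u_0(\cdot,0)=f$. Then
\[
\sup_{x\in\R^d,\ t\ge0}\big|U_\e(x,t)-u_0(x-vt/\e,t)\big|\le C\e\|f\|_{C^4}.
\]
\end{enumerate}
\end{theorem}

In our last result the coefficients do not depend on time, and one spatial direction takes over the role of the time axis.

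\begin{theorem}\label{thm4}
Let $d\ge2$, $\omega=0$ and $c=0$. Let $M_1\in\R^N$ be Diophantine. There is an open dense set of matrices $M'\in\R^{N\times(d-1)}$ such that, for $M=(M_1,M')$, the equation
\begin{equation}\label{invm}
D_iD_j(a_{ij}m)-D_j(b_jm)=0\quad\text{in }\T^N
\end{equation}
has a smooth positive solution, and the conclusions of Theorems \ref{thm2} and \ref{thm3} hold with $\lambda=0$ and $\phi=1$.
\end{theorem}

For such $M$, the diffusion generated by $a(Mx):\nabla^2+b(Mx)\cdot\nabla$ therefore has an asymptotic velocity and satisfies the central limit theorem from every starting point.

\begin{remark}\label{rem}
Some restriction on $M$ is necessary in Theorems \ref{thm1}--\ref{thm3}. Take $d=1$, $N=2$, $M=\omega=(1,\alpha)$ with $\alpha$ Diophantine, $a=b=1$, and $c=\kappa(\cos2\pi\theta_1+\cos2\pi\theta_2)$. For $H=p^2+p+c$, a solution of \eqref{cell} at $p=0$ gives a positive quasi-periodic solution $\phi=e^w$ of $\phi''+c\phi=\lambda\phi$. There is none when $\kappa$ is large \cite{SS,Bj}; see the discussion in \cite{Rossi}.

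For a given equation, the admissible frequencies $(\omega,M)$ have positive Lebesgue measure in every ball, and so do the admissible $M$ in Theorem \ref{thm4}. This follows from Fubini's theorem, since these sets are measurable by Theorem \ref{stab} below. We do not prove that they have full measure, and the universal set $\mathcal G$ may be a null set. The proofs use the maximum principle and do not extend to general systems.
\end{remark}

For operators in divergence form without large lower-order terms, quantitative almost periodic homogenization is well developed. Kozlov \cite{K78} constructed smooth correctors under a Diophantine condition. Convergence rates, Lipschitz estimates and bounded correctors for elliptic systems with general almost periodic coefficients were obtained in \cite{Shen,AS,AGK}. Geng and Shi \cite{GS} proved H\"older estimates, Lipschitz estimates and convergence rates for time-dependent parabolic systems. They work with approximate correctors because the exact equation may be unsolvable. Recently, Niu, Wang, Xu and Zhuge \cite{NWXZ} proved the elliptic Lipschitz estimate for all quasi-periodic frequencies. These results rely on energy estimates that hold uniformly at all scales.

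A general drift or potential destroys these energy estimates. In the periodic case, the Krein--Rutman theorem supplies a principal eigenfunction and an invariant density, which restore them; see \cite{AL,Gar,DP}, and \cite{BS} for nonlinear equations. In the almost periodic case, approximate correctors give qualitative homogenization of Hamilton--Jacobi equations \cite{LS}, but they do not yield the diffusive estimates of Theorem \ref{thm3}. To our knowledge, exact quasi-periodic correctors for general lower-order terms were previously available in three situations:
\begin{itemize}
\item small data, by the KAM theorems of Kozlov \cite{K83a,K83b};
\item one space dimension or a strip, as in the work of Sinai \cite{Sinai99} and of Dolgopyat and Goldsheid \cite{DG19,DG21} on random walks;
\item coefficients that are periodic in space, where exponential separation is available; see \cite{Sinai98,HPS}.
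\end{itemize}
For Liouville frequencies, even one-dimensional walks can fail to have an invariant density \cite{DFS}. The theorems above appear to be the first that allow large data in all dimensions with an arbitrary number of frequencies.

The proofs rest on a simple observation. If $\omega$ is Diophantine, then the space-time matrix $(\omega,M)$ satisfies a Diophantine condition uniformly in $M$, even at rational $M$. At rational $M$ the equation is periodic in space, and Harnack's inequality solves \eqref{cell} for data of any size. It thus suffices to prove that solvability is stable under perturbation of the frequencies within a Diophantine class, with no parameters excluded.

To do this we solve \eqref{cell} together with the equation for the invariant density $m$ of its linearization. Multiplication by $m$ puts the linearized operator in divergence form, a device used in the periodic setting in \cite{AL}. Two energy estimates then give a tame inverse, with no nonresonance condition on the effective velocity. During the iteration $m$ is only approximately invariant, so we use a Nash--Moser scheme with an approximate inverse, in the manner of Zehnder \cite{Z}. A related stability theorem for a variational problem is due to Moser \cite{M88}. Theorem \ref{thm2} follows from a space-time version of Moser's deformation argument for volume forms \cite{M65}. For Theorem \ref{thm4} we perturb from equations on a cylinder, for which we prove a continuous analogue of the results of \cite{DG19,DG21}.

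We use the following notation. The mean of $f$ over $\T^N$ is $\langle f\rangle$, and $\|f\|_s$ is its norm in $H^s(\T^N)$. The Fourier projection onto $|k|\le\ell$ is $S_\ell$. Repeated indices are summed, $i,j$ from $1$ to $d$ and $\alpha,\beta$ from $0$ to $d$. We write $\bD=(D_0,D)$ and $\bL=D_\alpha D_\alpha$. The matrix $\Lambda=(\omega,M)$ belongs to $DC(K,\tau)$ if
\[
|\Lambda|\le K\quad\text{and}\quad|\Lambda^Tk|\ge K^{-1}|k|^{-\tau}\quad\text{for all }k\in\Z^N\setminus\{0\}.
\]
Finally, $(a,H)\in\mathcal H(K,r)$ means that $a,H$ are smooth, $a\ge K^{-1}I$, and $|\partial^\mu a|\le K$, $|\partial^\mu H|\le K(1+|p|)^K$ for $|\mu|\le r$. Constants may always depend on $d,N$ and $\tau$.

\section{\bf The linearized corrector equation}

Throughout this section $\Lambda\in DC(K,\tau)$. For functions of mean zero, Parseval's identity gives
\begin{equation}\label{small}
\|u\|_{s-\tau}\le C\|\bD u\|_s,\qquad\|\bD\bL^{-1}f\|_s\le C\|f\|_{s+\tau}.
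\end{equation}
If $\bJ=(J_0,\dots,J_d)$ satisfies $D_\alpha J_\alpha=0$, then
\begin{equation}\label{hodge}
J_\alpha=\langle J_\alpha\rangle+D_\beta\Psi_{\beta\alpha},\qquad\Psi_{\beta\alpha}=\bL^{-1}(D_\beta J_\alpha-D_\alpha J_\beta)=-\Psi_{\alpha\beta}.
\end{equation}
Put $\sigma_1=2\tau+N+2$.

\begin{lemma}\label{inv}
Let $\bJ$ and $A=A^T$ be smooth. Suppose that $D_\alpha J_\alpha=0$, $|J_0|\ge K^{-1}$, $A\ge K^{-1}I$ and $\|(\bJ,A)\|_{\sigma_1}\le K$. Set
\[
Pu=J_\alpha D_\alpha u-D_i(A_{ij}D_ju).
\]
For each smooth $f$ with $\langle f\rangle=0$ there is a unique smooth $u$ with $Pu=f$ and $\langle u\rangle=0$. For all integers $s\ge0$,
\begin{equation}\label{tame}
\|u\|_s\le C_s\big\{\|f\|_{s+\sigma_1}+\|(\bJ,A)\|_{s+\sigma_1}\|f\|_{\sigma_1}\big\},
\end{equation}
where $C_s$ depends only on $s$ and $K$. The same holds for the adjoint $P^*$.
\end{lemma}

\begin{proof}
The adjoint is obtained by replacing $\bJ$ with $-\bJ$, so we only consider $P$. For any smooth $\varphi$,
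\[
\langle\varphi P\varphi\rangle=\langle AD\varphi\cdot D\varphi\rangle,
\]
\[
\langle D_0\varphi\,P\varphi\rangle=\langle J_0|D_0\varphi|^2\rangle+\langle J_iD_i\varphi\,D_0\varphi\rangle-\tfrac12\langle(D_0A)D\varphi\cdot D\varphi\rangle.
\]
Suppose that $Pu=f$ and $\langle u\rangle=0$. Write
\[
X_s=\|\bD u\|_s,\qquad Y_s=\|Du\|_s,\qquad n_s=\|(\bJ,A,\Psi)\|_{C^{s+1}}.
\]
By \eqref{small} and Sobolev embedding, $n_s\le C\|(\bJ,A)\|_{s+\tau+N+1}$. In particular $n_0\le C$. Define $R_0=\|f\|_\tau$ and, for $s\ge1$,
\[
R_s=\|f\|_{s+\tau}+X_{s-1}+n_sX_0.
\]
Let $|\mu|\le s$ and $u_\mu=\partial_\theta^\mu u$, so that $Pu_\mu=\partial^\mu f-[\partial^\mu,P]u$. We estimate the commutator in two ways, using Leibniz's rule and the interpolation inequality
\[
\|F\|_{C^j}\|g\|_{s-j}\le C\big\{\|F\|_{C^1}\|g\|_{s-1}+\|F\|_{C^s}\|g\|_0\big\},\qquad1\le j\le s.
\]

First, \eqref{hodge} gives $J_\alpha D_\alpha u=\langle J_\alpha\rangle D_\alpha u+D_\beta(\Psi_{\beta\alpha}D_\alpha u)$. Hence $[\partial^\mu,P]u=D_\beta G_\beta$ with $\|G\|_0\le CR_s$. Also, $|\langle u_\mu\partial^\mu f\rangle|\le C\|f\|_{s+\tau}X_s$ by \eqref{small}. Testing with $u_\mu$ and summing over $\mu$, we obtain
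\[
Y_s^2\le CR_sX_s.
\]

Second, the original form of $P$ gives $\|[\partial^\mu,P]u\|_0\le C(Y_s+R_s)$. Since $J_0$ has a fixed sign, testing with $D_0u_\mu$ yields
\[
X_s\le C(Y_s+R_s).
\]

The two inequalities imply $X_s\le CR_s$. Thus $X_0\le C\|f\|_\tau$. After absorbing $X_{s-1}$ by interpolation, we find
\[
X_s\le C_s\{\|f\|_{s+\tau}+n_s\|f\|_\tau\}.
\]
In view of \eqref{small}, this gives \eqref{tame} and uniqueness.

For existence, consider $S_\ell Pu=S_\ell f$ on the finite-dimensional space of mean-zero trigonometric polynomials of degree at most $\ell$. The test functions $u_\mu$ and $D_0u_\mu$ belong to this space, so the same estimates hold. The truncated equation is therefore uniquely solvable, and we let $\ell\to\infty$.
\end{proof}

Let $L=D_0-a:D^2-b\cdot D$. To a smooth function $m>0$ we associate
\begin{equation}\label{J}
J_0=m,\qquad J_j=D_i(ma_{ij})-mb_j.
\end{equation}
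A direct computation gives
\begin{equation}\label{mL}
mLu=J_\alpha D_\alpha u-D_i(ma_{ij}D_ju),\qquad L^*m=-D_\alpha J_\alpha.
\end{equation}
Thus Lemma \ref{inv} applies to $mL$ whenever $L^*m=0$.

\begin{lemma}\label{uniq}
If \eqref{cell} has a smooth solution, then $\lambda$ is unique and $w$ is unique up to a constant.
\end{lemma}

\begin{proof}
The difference $u$ of two solutions satisfies $Lu=\lambda_2-\lambda_1$ for some smooth $b$. Evaluating at a maximum and at a minimum of $u$ gives $\lambda_1=\lambda_2$. If $\theta_0$ is a maximum point, the strong maximum principle shows that $u$ is constant on $\{\theta_0+Mx+\omega t:x\in\R^d,\ t\le0\}$. This set is dense in $\T^N$.
\end{proof}

\section{\bf Stability of correctors}

In this section $p$ is absorbed into $H$. For $z=(w,\lambda,m)$, define
\[
L_w=D_0-a:D^2-\nabla_pH(\theta,Dw)\cdot D,
\]
\[
\Phi(z)=\big(D_0w+\lambda-a:D^2w-H(\theta,Dw),\ L_w^*m\big).
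\]
We call $z$ a \emph{regular solution} if it is smooth, $\Phi(z)=0$, $m>0$ and $\langle m\rangle=1$.

\begin{theorem}\label{stab}
There are an integer $r_0=r_0(N,\tau)$ and a number $\delta_*=\delta_*(N,d,\tau,K)>0$ with the following property. Suppose that $\Lambda\in DC(K,\tau)$ and $(a,H)\in\mathcal H(K,r_0)$. Let $z_0=(w_0,\lambda_0,m_0)$ be smooth, with
\[
\langle m_0\rangle=1,\qquad m_0\ge K^{-1},\qquad\|z_0\|_{r_0}\le K,\qquad\|\Phi(z_0)\|_0\le\delta,
\]
where $0<\delta\le\delta_*$. Then there is a regular solution $z$ such that $\|z-z_0\|_s\le C_s\delta^{1/4}$ for every $s$. Here $C_s$ depends only on $s$, $K$ and bounds for finitely many derivatives of $a,H$ and $z_0$.
\end{theorem}

Set $\sigma=4\sigma_1$, and consider smooth $z$ satisfying
\begin{equation}\label{adm}
\|z\|_{2\sigma}\le2K,\qquad m\ge(2K)^{-1},\qquad\langle m\rangle=1.
\end{equation}
Note that $\|z\|_0\ge1$. The standard product and composition estimates in Sobolev spaces give
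\begin{equation}\label{Phi1}
\|\Phi(z)\|_s\le C_s\|z\|_{s+\sigma},\qquad\|\Phi'(z)y\|_0\le C\|y\|_\sigma,
\end{equation}
and, for $\|y\|_\sigma\le1$,
\begin{equation}\label{Phi2}
\|\Phi(z+y)-\Phi(z)-\Phi'(z)y\|_0\le C\|y\|_\sigma^2.
\end{equation}
Here and in the next lemma, $C_s$ involves at most $s+2\sigma$ derivatives of $a$ and $H$.

\begin{lemma}\label{approx}
There is $c_0=c_0(K)>0$ such that the following holds. If $z$ satisfies \eqref{adm} and $\|\Phi(z)\|_\sigma\le c_0$, then there is a smooth $y=(\dot w,\dot\lambda,\dot m)$ with $\langle\dot m\rangle=0$ and
\begin{gather}
\|y\|_s\le C_s\big\{\|\Phi(z)\|_{s+\sigma}+\|z\|_{s+\sigma}\|\Phi(z)\|_\sigma\big\},\label{y1}\\
\|\Phi(z)+\Phi'(z)y\|_0\le C\|\Phi(z)\|_\sigma\|y\|_\sigma.\label{y2}
\end{gather}
\end{lemma}

\begin{proof}
Write $\Phi(z)=(e_1,e_2)$ and $L=L_w$. Then $\langle e_2\rangle=0$, and
\[
\Phi'(z)y=\big(L\dot w+\dot\lambda,\ L^*\dot m+D\cdot(m\nabla_p^2H\,D\dot w)\big).
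\]
Let $\psi=\bL^{-1}e_2$, and set
\[
E=(D_\alpha\psi)D_\alpha,\qquad P=mL+E.
\]
By \eqref{mL}, the operator $P$ has the form considered in Lemma \ref{inv}, with matrix $ma$ and vector field $\bJ+\bD\psi$. This field is divergence free. Its zeroth component is at least $(4K)^{-1}$ if $c_0$ is small. The $H^s$ norm of the coefficients is at most $C_s\|z\|_{s+\sigma_1}$.

Take $\dot\lambda=-\langle me_1\rangle$, and solve in turn
\[
P\dot w=-m(e_1+\dot\lambda),\qquad P^*g=-e_2-D\cdot(m\nabla_p^2H\,D\dot w).
\]
Both right-hand sides have mean zero. Since $P^*1=0$, we may add a constant to $g$ so that $\langle mg\rangle=0$. Put $\dot m=mg$. With $e=(e_1,e_2)$, two applications of \eqref{tame} and the product estimate give
\begin{align*}
\|\dot w\|_s&\le C_s\{\|e\|_{s+\sigma_1}+\|z\|_{s+2\sigma_1}\|e\|_{\sigma_1}\},\\
\|g\|_s&\le C_s\{\|e\|_{s+3\sigma_1}+\|z\|_{s+4\sigma_1}\|e\|_{3\sigma_1}\},
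\end{align*}
and \eqref{y1} follows. Finally, $P^*g=L^*\dot m+E^*g$, so that
\[
\Phi(z)+\Phi'(z)y=-\big(m^{-1}E\dot w,\ E^*g\big).
\]
Since $\|\bD\psi\|_{C^1}\le C\|e_2\|_\sigma$, we obtain \eqref{y2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stab}]
Set
\[
r_0=110\sigma,\qquad s_*=105\sigma,\qquad\delta_n=\delta^{(3/2)^n},\qquad\ell_n=\delta_n^{-1/(34\sigma)}.
\]
Define $z_{n+1}=z_n+S_{\ell_n}y_n$, where $y_n$ is given by Lemma \ref{approx} at $z_n$. This preserves the condition $\langle m\rangle=1$. We claim that, if $\delta_*$ is small,
\begin{equation}\label{ind}
\|\Phi(z_n)\|_0\le\delta_n,\qquad\|z_n\|_{s_*}\le\delta_n^{-1},\qquad\|z_n-z_0\|_{17\sigma}\le\sum_{j<n}\delta_j^{1/3}.
\end{equation}
This is clear for $n=0$. Assume it for some $n$. The last inequality implies \eqref{adm}, as well as $\|\Phi(z_n)\|_{16\sigma}\le C$. By interpolation, $\|\Phi(z_n)\|_{2\sigma}\le C\delta_n^{7/8}$. Thus Lemma \ref{approx} applies, and
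\[
\|y_n\|_\sigma\le C\delta_n^{7/8},\qquad\|y_n\|_s\le C_s\|z_n\|_{s+2\sigma}.
\]
It follows that
\[
\|z_{n+1}-z_n\|_{17\sigma}\le C\ell_n^{17\sigma}\delta_n^{7/8}=C\delta_n^{3/8},
\]
and that for $s\ge2\sigma$,
\begin{equation}\label{high}
\|z_{n+1}\|_s\le\|z_n\|_s+C_s\ell_n^{2\sigma}\|y_n\|_{s-2\sigma}\le C_s\delta_n^{-1/17}\|z_n\|_s.
\end{equation}
Moreover, by \eqref{Phi1}, \eqref{Phi2} and \eqref{y2},
\begin{align*}
\|\Phi(z_{n+1})\|_0&\le C\delta_n^{7/4}+C\|y_n-S_{\ell_n}y_n\|_\sigma\\
&\le C\delta_n^{7/4}+C\ell_n^{-102\sigma}\|z_n\|_{s_*}\le C\delta_n^{7/4}+C\delta_n^2.
\end{align*}
Since $\delta_{n+1}=\delta_n^{3/2}$, these estimates give \eqref{ind} for $n+1$.

It remains to prove convergence in every norm. By \eqref{high},
\[
\delta_{n+1}\|z_{n+1}\|_s\le C_s\delta_n^{15/34}\,\delta_n\|z_n\|_s.
\]
The product $\prod_n\max(1,C_s\delta_n^{15/34})$ is bounded uniformly in $\delta\le1/2$. Hence $\|z_n\|_s\le C_s\delta_n^{-1}$ for every $s$, with a new constant $C_s$. Interpolating between $H^0$ and $H^{4s}$, we get
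\[
\|z_{n+1}-z_n\|_s\le C_s(\delta_n^{7/8})^{3/4}(\delta_n^{-3/2})^{1/4}=C_s\delta_n^{9/32}.
\]
So $z_n$ converges in $C^\infty$, and the limit has the required properties.
\end{proof}

\begin{corollary}\label{smoothp}
Let $\Lambda\in DC(K,\tau)$. Suppose that there is a regular solution for the Hamiltonian $H(\theta,p_0+\cdot)$. Then there is one for $H(\theta,p+\cdot)$ whenever $p$ is near $p_0$. With the normalization $\langle w_p\rangle=0$, the map $p\mapsto(w_p,\lambda_p)\in C^\infty(\T^N)\times\R$ is smooth.
\end{corollary}

\begin{proof}
Existence and continuity in $p$ follow from Theorem \ref{stab} and Lemma \ref{uniq}. Let $L_p$ be the linearized operator and $b_p=\nabla_pH(\theta,p+Dw_p)$ its drift. Let $T_pf=(u,\ell)$ be the solution of
\[
L_pu+\ell=f,\qquad\langle u\rangle=0.
\]
By \eqref{mL} and Lemma \ref{inv}, $\|T_pf\|_s\le C_s\|f\|_{s+\sigma}$, locally uniformly in $p$. Set $h=p-p_0$ and $y=(w_p-w_{p_0},\lambda_p-\lambda_{p_0})$. Taylor's formula gives
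\[
\|y-T_{p_0}(b_{p_0}\cdot h)\|_s\le C_s\big(|h|^2+\|y\|_{s+2\sigma}^2\big).
\]
Now $\|y\|_{s+2\sigma}^2\le C\|y\|_s\|y\|_{s+4\sigma}$, and $\|y\|_{s+4\sigma}\to0$ as $h\to0$. Hence $\|y\|_s\le C_s|h|$ for small $h$, for every $s$. Therefore $(w_p,\lambda_p)$ is differentiable, with derivative $T_pb_p$.

If $u$ is the first component of $T_{p'}f$, then
\[
T_pf-T_{p'}f=T_p\big((b_p-b_{p'})\cdot Du\big).
\]
It follows that $T_pb_p$ is of class $C^k$ in $p$ whenever $w_p$ is. Induction on $k$ finishes the proof.
\end{proof}

\section{\bf Rational spatial frequencies and proof of Theorem \ref{thm1}}

In this section we solve the corrector equation, for data of any size, when $M$ has rational entries.

\begin{theorem}\label{rat}
For each $s$ there is $r=r(s,N,\tau)$ with the following property. Let $M\in\mathbb Q^{N\times d}$, let $\omega$ satisfy \eqref{dio}, and let $(a,H)\in\mathcal H(K,r)$ satisfy \eqref{struct}. Then there is a regular solution $z=(w,\lambda,m)$ with
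\[
\|z\|_s+\|1/m\|_{L^\infty}\le C,
\]
where $C$ depends only on $M$, $K$ and $s$.
\end{theorem}

It is important that $r$ does not depend on $M$. Choose an integer $q\ge1$ with $qM\in\Z^{N\times d}$, and put $\T_q=(\R/q\Z)^d$. For $\theta\in\T^N$, let $u(x,t;\theta)$ solve
\begin{equation}\label{leaf}
\partial_tu=a:\nabla^2u+H(\,\cdot\,,\nabla u)\ \text{ in }\T_q\times(0,\infty),\qquad u(\cdot,0)=0,
\end{equation}
where the coefficients are evaluated at $\theta+Mx+\omega t$. By the classical theory of quasilinear equations with quadratic growth \cite[Chapter V]{LSU}, $u$ exists for all time and is smooth in $(x,t,\theta)$.

\begin{lemma}\label{osc}
For each multi-index $\mu$,
\[
\osc_x\partial_\theta^\mu u(\cdot,t;\theta)\le C_\mu\qquad\text{for all }t\ge0,\ \theta\in\T^N.
\]
If $(a,H)\in\mathcal H(K,|\mu|+2)$, then $C_\mu$ depends only on $M$, $K$ and $\mu$.
\end{lemma}

\begin{proof}
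Consider first $\mu=0$. By the maximum principle, $\max u(\cdot,t)-Kt$ is nonincreasing and $\min u(\cdot,t)+Kt$ is nondecreasing. For $\gamma>0$,
\[
(\partial_t-a:\nabla^2)e^{\gamma u}=\gamma e^{\gamma u}\big(H-\gamma\,a\nabla u\cdot\nabla u\big).
\]
In view of \eqref{struct}, $\exp\{K^{-2}(u+Kt)\}$ is a supersolution of $\partial_t-a:\nabla^2$, and $\exp\{K^2(u-Kt)\}$ is a subsolution. We apply the weak Harnack inequality to the first function and the local maximum principle, which holds with any positive exponent, to the second \cite[Chapter VII]{Lieb}. For a small $\eta>0$ and all $t\ge2$, this gives
\[
\max u(\cdot,t-1)\le C+\frac1\eta\log\int_{t-2}^{t-1}\!\int_{\T_q}e^{\eta u}\le C'+\min u(\cdot,t).
\]
Since $\max u(\cdot,t)\le\max u(\cdot,t-1)+K$, the oscillation is bounded.

Consequently $u-u(0,t)$ is bounded on $\T_q\times[t,t+2]$, uniformly in $t$. The gradient estimates for bounded solutions \cite[Chapter V]{LSU} and the Schauder estimates now bound $\nabla u$ and $\nabla^2u$ in a parabolic H\"older norm on $\T_q\times[t,t+1]$, uniformly in $t\ge0$.

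Let $\cA=\partial_t-a:\nabla^2-\nabla_pH(\,\cdot\,,\nabla u)\cdot\nabla$. If $\cA g=f$, then Harnack's inequality and the maximum principle imply
\begin{equation}\label{contr}
\osc_xg(\cdot,t+1)\le(1-\eta_0)\osc_xg(\cdot,t)+2\|f\|_{L^\infty},
\end{equation}
where $\eta_0>0$ depends only on $M$ and $K$.

We now argue by induction on $|\mu|$. The function $g=\partial_\theta^\mu u$ vanishes at $t=0$ and satisfies $\cA g=f_\mu$. Here $f_\mu$ is a polynomial in $\nabla\partial_\theta^\nu u$ and $\nabla^2\partial_\theta^\nu u$ with $|\nu|<|\mu|$, whose coefficients are derivatives of $a$ and $H$ of order at most $|\mu|$. By the induction hypothesis, $f_\mu$ is bounded in the H\"older norm above. Then \eqref{contr} bounds $\osc_xg$. The Schauder estimates bound $\nabla g$ and $\nabla^2g$ in the same H\"older norm, which closes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rat}]
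Define $U(\theta,t)=u(0,t;\theta-\omega t)$. By uniqueness for \eqref{leaf}, we have $u(x,t;\theta)=U(\theta+Mx+\omega t,t)$. Therefore
\begin{equation}\label{evol}
\partial_tU+D_0U=a:D^2U+H(\theta,DU).
\end{equation}
Let $\Pi f(\theta)=\fint_{\T_q}f(\theta+Mx)\,dx$. This is the Fourier projection onto $\{k:M^Tk=0\}$. It commutes with derivatives, and $D\Pi=0$. By Lemma \ref{osc}, the functions $V(t)=(I-\Pi)U(\cdot,t)$ are bounded in every $C^k(\T^N)$, uniformly in $t$.

Differentiating \eqref{evol} in $t$ shows that $g=(\partial_tU)(\theta+Mx+\omega t,t)$ satisfies $\cA g=0$. By \eqref{contr}, $\|\partial_tV(t)\|_{L^\infty}$ decays exponentially. Hence $V(t)$ converges in $C^\infty$ to some $V_\infty$. Applying $I-\Pi$ to \eqref{evol} and letting $t\to\infty$, we see that the function
\[
F=a:D^2V_\infty+H(\theta,DV_\infty)-D_0V_\infty
\]
satisfies $\Pi F=F$. By \eqref{dio}, we can solve $D_0\psi=F-\langle F\rangle$ with $\Pi\psi=\psi$ and $\|\psi\|_s\le C\|F\|_{s+\tau}$. Since $D\psi=0$, the pair $w=V_\infty+\psi$, $\lambda=\langle F\rangle$ solves the corrector equation.

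To find $m$, write
\[
-L_w^*=D_0+a:D^2+\tilde b\cdot D+\tilde c.
\]
Apply what was just proved to the time frequency $-\omega$ and the Hamiltonian $ap\cdot p+\tilde b\cdot p+\tilde c$. This gives $h$ and $\tilde\lambda$ with $-L_w^*e^h=\tilde\lambda e^h$. Taking the mean shows that $\tilde\lambda=0$, and we set $m=e^h/\langle e^h\rangle$. At each step, the number of derivatives used depends only on $s,N$ and $\tau$.
\end{proof}

We can now prove the first main theorem.

\begin{proof}[Proof of Theorem \ref{thm1}]
For each $\tau$, let $r_1(\tau)=\max\{r_0,r(r_0,N,\tau)\}$. Let $\mathcal C(K,\tau)$ be the class of triples $(\omega,a,H)$ that satisfy \eqref{struct}, \eqref{dio} and $(a,H)\in\mathcal H(K,r_1(\tau))$.

Fix $M_0\in\mathbb Q^{N\times d}$. For each triple in this class, Theorem \ref{rat} provides a regular solution $z_0$ at $M_0$. The norms $\|z_0\|_{r_0}$ and $\|1/m_0\|_{L^\infty}$ are bounded in terms of $M_0,K$ and $\tau$. Now let $|M-M_0|\le1$. Since $|\Lambda^Tk|\ge|\omega\cdot k|$, the matrix $\Lambda=(\omega,M)$ lies in $DC(K',\tau)$ with $K'=K'(M_0,K)$. For this matrix,
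\[
\|\Phi(z_0)\|_0\le C(M_0,K,\tau)\,|M-M_0|.
\]
By Theorem \ref{stab}, there is $\kappa(M_0,K,\tau)>0$ such that every triple in $\mathcal C(K,\tau)$ has a regular solution whenever $|M-M_0|<\kappa(M_0,K,\tau)$. Define
\[
\mathcal O_{K,\tau}=\bigcup_{M_0\in\mathbb Q^{N\times d}}B\big(M_0,\kappa(M_0,K,\tau)\big),\qquad\mathcal G=\bigcap_{K,\tau\in\mathbb N}\mathcal O_{K,\tau}.
\]
Each $\mathcal O_{K,\tau}$ is open and dense, and $\mathcal G$ is a dense $G_\delta$ set.

Given $\omega,a,H$ and $R$, all the triples $(\omega,a,H(\theta,p+\cdot))$ with $|p|\le R$ belong to a single class $\mathcal C(K,\tau)$. Thus they have regular solutions for $M\in\mathcal O=\mathcal O_{K,\tau}$. Uniqueness and smoothness in $p$ follow from Lemma \ref{uniq} and Corollary \ref{smoothp}.
\end{proof}

\section{\bf Reduction to divergence form and proof of Theorem \ref{thm2}}

The Hamiltonian associated with $\cL_\e$ is $H=ap\cdot p+b\cdot p+c$, which satisfies \eqref{struct}. By the preceding proof, it has a regular solution for all $M$ in an open dense set containing $\mathcal G$. Theorem \ref{thm2} is therefore a consequence of the following result.

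\begin{theorem}\label{normal}
Suppose that $\Lambda\in DC(K,\tau)$ and that $H=ap\cdot p+b\cdot p+c$ has a regular solution $(w,\lambda,m)$. Then the conclusion of Theorem \ref{thm2} holds with $\phi=e^w$. Moreover, $(\omega+Mv,M)\in DC(K',\tau)$ for some $K'$.
\end{theorem}

\begin{proof}
By scaling we may take $\e=1$. A function on $\R^{d+1}$ will be called quasi-periodic if it is a smooth function on $\T^N$ evaluated at $Mx+\omega t$. The same term is used for forms and vector fields with such coefficients.

\emph{Step 1.} Set $u=e^{\lambda t}\phi U$. Since
\[
D_0\phi+\lambda\phi=a:D^2\phi+b\cdot D\phi+c\phi,
\]
the equation becomes $\partial_tU=a:\nabla^2U+(b+2aDw)\cdot\nabla U$. This is the equation associated with $L_w$. Let $\bJ=(m,J)$ be given by \eqref{J} with the drift $b+2aDw$. By \eqref{mL},
\begin{equation}\label{mU}
m\,\partial_tU+J\cdot\nabla U=\dv(ma\nabla U),\qquad\partial_tm+\dv J=0.
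\end{equation}
Put $v=\langle J\rangle$ and use $x-vt$ as the new space variable. This preserves the form of \eqref{mU}, and it replaces $J$ by $J-mv$ and $\omega$ by $\omega+Mv$. The Diophantine condition persists, because
\[
|\Lambda^Tk|\le(1+|v|)\,|(\omega+Mv,M)^Tk|.
\]
We may thus assume that $\langle J\rangle=0$.

\emph{Step 2.} Let $dx=dx_1\wedge\dots\wedge dx_d$, and consider the $d$-form
\[
\Omega=m\,dx-dt\wedge\iota_Jdx.
\]
It is closed, and $dU\wedge\Omega=(m\partial_tU+J\cdot\nabla U)\,dt\wedge dx$. By \eqref{hodge}, $\Omega=dx+d\eta$ for a quasi-periodic $(d-1)$-form $\eta$. Write $\eta=\iota_Ydx+dt\wedge\eta'$, where $Y$ is a spatial vector field.

For $0\le s\le1$, set
\[
\Omega_s=dx+s\,d\eta,\qquad m_s=1-s+sm>0,\qquad Z_s=-Y/m_s.
\]
The restriction of $\Omega_s$ to a time slice is $m_s\,dx$. Therefore
\[
\eta+\iota_{Z_s}\Omega_s=dt\wedge\gamma_s
\]
for a quasi-periodic $(d-2)$-form $\gamma_s$. When $d=1$, this term is zero.

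The flow $F_s$ of the spatial vector fields $Z_s$ has the form
\[
F_s(x,t)=\big(x+\xi_s(Mx+\omega t),\,t\big),
\]
where $\xi_s\in C^\infty(\T^N)$ solves $\partial_s\xi_s(\theta)=Z_s(\theta+M\xi_s(\theta))$ with $\xi_0=0$. Running the flow backwards shows that $F_s^{-1}$ has the same form. In particular, $F_s$ is bi-Lipschitz in $x$ and preserves quasi-periodicity. By Cartan's formula,
\[
\frac d{ds}F_s^*\Omega_s=F_s^*\,d(\eta+\iota_{Z_s}\Omega_s)=d(dt\wedge F_s^*\gamma_s).
\]
Integrating in $s$, we obtain $F_1^*\Omega=dx-dt\wedge d_x\gamma$ for a quasi-periodic spatial $(d-2)$-form $\gamma$. Equivalently,
\[
F_1^*\Omega=dx-dt\wedge\iota_{J'}dx,\qquad J'_i=\partial_jB_{ji},
\]
where $B$ is a quasi-periodic antisymmetric $d\times d$ matrix.

\emph{Step 3.} Let $V=U\circ F_1$, and let $G$ be the spatial Jacobian matrix of $F_1$. The last formula shows that $(m\circ F_1)\det G=1$. Pulling back the first equation of \eqref{mU}, viewed as an identity of $(d+1)$-forms, we get
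\[
\partial_tV+J'\cdot\nabla V=\dv\big(G^{-1}(a\circ F_1)G^{-T}\nabla V\big).
\]
Since $J'\cdot\nabla V=\dv(B\nabla V)$, this is \eqref{divform} with
\[
A=G^{-1}(a\circ F_1)G^{-T}-B.
\]
Finally, write $F_1^{-1}(x,t)=(x+\zeta(Mx+\omega t),t)$ and undo the change of variable in Step 1. This gives \eqref{subst}.
\end{proof}

\section{\bf Uniform estimates and proof of Theorem \ref{thm3}}

In this section we assume only the hypotheses of Theorem \ref{normal}. Let $\widetilde\Lambda=(\omega+Mv,M)$. The operators $D_0$, $\bD$ and $\bL$ now refer to $\widetilde\Lambda$. We use two known results on the equation
\[
\partial_tV=\dv\big(\mathbf a(y/\e,t/\e^2)\nabla V\big),
\]
where $\mathbf a$ is real, bounded and uniformly elliptic, but not necessarily symmetric.

The first is Aronson's theorem \cite{Ar}. The fundamental solution has Gaussian upper and lower bounds, with constants depending only on $d$ and the bounds for $\mathbf a$.

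The second is the large-scale Lipschitz estimate of Geng and Shi \cite[Theorem 1.5]{GS}. Suppose that $\mathbf a$ is uniformly almost periodic, and that
\[
\rho(R)=\sup_{Y\in\R^{d+1}}\inf_{|Z|\le R}\|\mathbf a(\cdot+Y)-\mathbf a(\cdot+Z)\|_{L^\infty}
\]
decays like a sufficiently large negative power of $\log R$. Then solutions in a standard parabolic cylinder $Q_R$ satisfy
\begin{equation}\label{GSlip}
\fint_{Q_r}|\nabla V|^2\le C\fint_{Q_R}|\nabla V|^2\qquad\text{for }\e\le r<R,
\end{equation}
with $C$ independent of $\e$, $r$, $R$ and the center of the cylinder.

\begin{lemma}\label{rho}
For $\mathbf a(Z)=A(\widetilde\Lambda Z)$ we have $\rho(R)\le CR^{-1/(\tau+2N)}$.
\end{lemma}

\begin{proof}
For smooth $f$ on $\T^N$, write $f-\langle f\rangle=\bD\cdot\bD\bL^{-1}(f-\langle f\rangle)$. By \eqref{small} and the divergence theorem,
\[
\Big|\fint_{|Z|\le R}f(\widetilde\Lambda Z)\,dZ-\langle f\rangle\Big|\le CR^{-1}\|f\|_{\tau+N}.
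\]
Suppose that $\{\widetilde\Lambda Z:|Z|\le R\}$ misses a ball of radius $\delta$. Taking for $f$ a bump function supported in that ball gives $\delta^N\le CR^{-1}\delta^{-\tau-N}$. The lemma follows, since $A$ is Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
Along the lines $x=y+v(t-s)/\e$, the function $\e\zeta^\e$ changes between times $s$ and $t$ by at most
\[
C\min(\e,|t-s|/\e)\le C|t-s|^{1/2}.
\]
Since $X_\e(\cdot,t)$ is uniformly bi-Lipschitz, it follows that
\begin{equation}\label{dist}
|X_\e(x,t)-X_\e(y,s)|+|t-s|^{1/2}\approx|x-y-v(t-s)/\e|+|t-s|^{1/2},
\end{equation}
with constants independent of $\e$.

(1) By Lemma \ref{rho}, estimate \eqref{GSlip} applies to \eqref{divform}. We combine it with Caccioppoli's inequality and with the Schauder estimates at scales below $\e$. This gives, for all $R>0$,
\[
|\nabla V(y,t)|\le\frac CR\Big(\fint_{Q_R(y,t)}|V|^2\Big)^{1/2}.
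\]
Let $(x,t)\in Q_r^\e(x_0,t_0)$, $y=X_\e(x,t)$ and $R=r/C_1$. If $C_1$ is large, \eqref{dist} shows that the preimage of $Q_R(y,t)$ lies in $Q_r^\e(x,t)\subset Q_{2r}^\e(x_0,t_0)$. A change of variables completes the proof of (1).

(2) Let $G_\e$ be the fundamental solution of \eqref{divform}. By \eqref{subst},
\[
\Gamma_\e(x,t;y,s)=e^{\lambda(t-s)/\e^2}\,\frac{\phi^\e(x,t)}{\phi^\e(y,s)}\,G_\e\big(X_\e(x,t),t;X_\e(y,s),s\big)\det\nabla X_\e(y,s).
\]
The bounds follow from Aronson's theorem and \eqref{dist}.

(3) Let $P=D_0-D_i(A_{ij}D_j\,\cdot\,)$. The antisymmetric part of $A$ acts as a divergence-free drift, so Lemma \ref{inv} applies to $P$. Define smooth functions $\chi_j$, $\chi_{ij}$ and a matrix $\widehat A$ by
\begin{gather*}
P\chi_j=D_iA_{ij},\qquad\widehat A_{ij}=\langle A_{ij}+A_{ik}D_k\chi_j\rangle,\\
P\chi_{ij}=A_{ij}+A_{ik}D_k\chi_j+D_k(A_{ki}\chi_j)-\widehat A_{ij},
\end{gather*}
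with $k$ summed from $1$ to $d$. For $\xi\in\R^d$ and $\chi_\xi=\xi_j\chi_j$,
\[
\widehat A\xi\cdot\xi=\langle A(\xi+D\chi_\xi)\cdot(\xi+D\chi_\xi)\rangle,
\]
so $\widehat A$ is elliptic. Set
\[
W=u_0+\e\chi_j\partial_ju_0+\e^2\chi_{ij}\partial_i\partial_ju_0,
\]
with the correctors evaluated at the same point as $A$ in \eqref{divform}. When $W$ is inserted into \eqref{divform}, the terms of order $\e^{-1}$ and $1$ cancel. The remainder is bounded by
\[
C\e|\nabla^3u_0|+C\e^2|\nabla^4u_0|\le C\e(1+t)^{-3/2}\|f\|_{C^4},
\]
which is integrable in $t$. At $t=0$ we have $|V-W|\le C\e\|f\|_{C^4}$. The maximum principle then gives $|V-u_0|\le C\e\|f\|_{C^4}$ for all $t\ge0$. Since $|X_\e(x,t)-(x-vt/\e)|\le C\e$, this proves (3).
\end{proof}

\section{\bf Time-independent drifts and proof of Theorem \ref{thm4}}

In this section $\omega=0$ and $c=0$. Fix an integer $q\geq 1$, and let
\[
\mathcal Z=\R\times(\R/q\Z)^{d-1},\qquad\Sigma_s=\{x\in\mathcal Z:x_1=s\}.
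\]
We consider uniformly elliptic operators $\cA=a:\nabla^2+b\cdot\nabla$ on the cylinder $\mathcal Z$, whose coefficients have bounded derivatives of all orders. Constants depend only on $q$, the ellipticity and these bounds. Define
\[
F(n)=\dv(an)-bn,\qquad j_s(n)=\int_{\Sigma_s}F(n)\cdot e_1.
\]
Then $\cA^*n=\dv F(n)$. If $\cA^*n=0$, the flux $j_s(n)=j(n)$ does not depend on $s$.

In the next two lemmas, $m>0$ satisfies $\cA^*m=0$ and $j(m)=0$. By Harnack's inequality and the interior estimates, $\nabla\log m$ is bounded together with its derivatives. Thus $g\mapsto m^{-1}\cA^*(mg)$ is an operator of the same type as $\cA$.

\begin{lemma}\label{liou}
Suppose that $\cA^*(mg)=0$ and $j(mg)=0$. Then there is a number $g_*$ that $g$ attains on every $\Sigma_s$. If $g>0$, or if $\nabla g$ is bounded, then $g$ is constant.
\end{lemma}

\begin{proof}
Suppose that the intervals $g(\Sigma_s)$ and $g(\Sigma_{s'})$ are disjoint. Choose a nonconstant, nondecreasing smooth function $\varphi$ such that $\varphi'$ is supported in the gap between them. Let $\Theta'(r)=r\varphi'(r)$. Since $F(mg)=ma\nabla g+gF(m)$,
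\[
\dv\big[\varphi(g)F(mg)-\Theta(g)F(m)\big]=\varphi'(g)\,ma\nabla g\cdot\nabla g.
\]
The functions $\varphi(g)$ and $\Theta(g)$ are constant on $\Sigma_s$ and on $\Sigma_{s'}$. Hence the vector field in brackets has zero flux through both sections. It follows that $\varphi(g)$ is constant between them, which is impossible. So the compact intervals $g(\Sigma_s)$ meet pairwise, and they have a common point $g_*$.

Let $\kappa_s=\max_{|x_1-s|\le1}|g-g_*|$. Harnack's inequality, applied to $\kappa_s\pm(g-g_*)$, gives
\[
\max_{\Sigma_s}|g-g_*|\le(1-\eta)\kappa_s
\]
for some $\eta>0$ independent of $s$. Iterating, we see that $g=g_*$ if $g$ grows at most linearly. If $g>0$, then $g\le Cg_*$ by Harnack's inequality, so this applies as well.
\end{proof}

\begin{lemma}\label{apriori}
Let $g$ be smooth with $\nabla g$ bounded. If $|\cA^*(mg)|\le m$ and $|j_s(mg)|\le\int_{\Sigma_s}m$ for all $s$, then $|\nabla g|\le C$.
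\end{lemma}

\begin{proof}
Otherwise there are $\cA_k,m_k,g_k$ with $\sup|\nabla g_k|=1$ that satisfy the hypotheses with the right-hand sides divided by $k$. After a translation and a normalization, we may assume that $|\nabla g_k(0)|\ge1/2$, $g_k(0)=0$ and $m_k(0)=1$. By the interior $W^{2,p}$ estimates, a subsequence converges in $C^1_{\rm loc}$. The limit is a nonconstant function with bounded gradient that satisfies the hypotheses of Lemma \ref{liou} for a limit operator. This is a contradiction.
\end{proof}

\begin{theorem}\label{cyl}
Let $M=(M_1,M')$, where $M_1$ is Diophantine and $qM'\in\Z^{N\times(d-1)}$. Then \eqref{invm} has a smooth positive solution.
\end{theorem}

\begin{proof}
Let $\cA^\theta$ be the operator on $\mathcal Z$ whose coefficients are evaluated at $\theta+Mx$.

\emph{Step 1: solutions with zero flux.} Using a cutoff in $x_1$, let $\cA_k^\theta$ equal $\cA^\theta$ for $|x_1|\le k-2$ and $\Delta$ for $k-1\le|x_1|\le k$. Extend it by reflection across $x_1=\pm k$, so that it becomes $4k$-periodic in $x_1$. The adjoint equation has a positive periodic solution $m=m_k^\theta$. It is unique up to a factor, and it depends smoothly on $\theta$ because $0$ is a simple eigenvalue. By symmetry, $j(m)=j_k(m)=0$.

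We claim that $\nabla\partial_\theta^\mu\log m$ and all its $x$-derivatives are bounded, uniformly in $k$ and $\theta$. This is known for $\mu=0$. Assume it for lower orders, and let $g=\partial_\theta^\mu\log m$. Given a point $x^0$, normalize $m(x^0)=1$ for all $\theta$. This changes $g$ only by a constant in $x$. It therefore does not affect $m^{-1}(\cA_k^\theta)^*(mg)$ or $j_s(mg)/\int_{\Sigma_s}m$.

With this normalization, the lower-order derivatives $\partial_\theta^\nu\log m$ are bounded for $|x_1-x_1^0|\le1$, together with their $x$-derivatives. Now $\partial_\theta^\mu m-mg$ equals $m$ times a polynomial in these derivatives. Differentiating the identities $(\cA_k^\theta)^*m=0$ and $j_s(m)=0$ in $\theta$, we conclude that $m^{-1}(\cA_k^\theta)^*(mg)$ and its $x$-derivatives are bounded at $x^0$. We also obtain $|j_s(mg)|\le C\int_{\Sigma_s}m$ at $s=x_1^0$. Since $x^0$ is arbitrary and $g$ is periodic, Lemma \ref{apriori} and the interior estimates prove the claim.

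Letting $k\to\infty$ along a subsequence, we obtain positive solutions $m^\theta$ of $(\cA^\theta)^*m^\theta=0$ with zero flux, such that $W(\theta)=\nabla\log m^\theta(0)$ is smooth on $\T^N$. By Lemma \ref{liou}, such solutions are unique up to a factor. Hence
\[
\nabla\log m^\theta(x)=W(\theta+Mx),\qquad D_iW_j=D_jW_i.
\]
Since $M_1$ is Diophantine, $W=\langle W\rangle+Dh$ for a smooth $h$. Periodicity in $x_2,\dots,x_d$ forces $\langle W\rangle=\kappa e_1$ for some $\kappa\in\R$. Up to a factor,
\[
m^\theta(x)=\exp\{\kappa x_1+h(\theta+Mx)\}.
\]
If $\kappa=0$, then $e^h$ solves \eqref{invm}. From now on we assume that $\kappa\ne0$.

\emph{Step 2: if $n$ is bounded, $(\cA^\theta)^*n=0$ and $j(n)=0$, then $n=0$.} The ratio $n/m^\theta$ tends to zero at one end of $\mathcal Z$. By Lemma \ref{liou}, $n$ has a zero on every $\Sigma_s$. By Kato's inequality, $\nu=(\cA^\theta)^*|n|$ is a nonnegative measure. Testing with a cutoff function of $x_1$ gives
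\begin{equation}\label{kato}
\nu(\{|x_1|\le R\})\le C\sup_{R\le|x_1|\le R+1}|n|.
\end{equation}
In particular $\nu$ is finite. Let $n_\infty$ be any limit of translates $n(\cdot+se_1)$ with $|s|\to\infty$. Then $|n_\infty|$ solves the adjoint equation of a limit operator and has a zero. By the strong maximum principle, $n_\infty=0$. Thus $n\to0$ at both ends, and \eqref{kato} gives $\nu=0$. The strong maximum principle now shows that $n=0$.

\emph{Step 3: solutions with nonzero flux.} Choose rational vectors $M_1^{(k)}\to M_1$. Let $\mathcal B_k^\theta$ be defined like $\cA^\theta$, with $M$ replaced by $M^{(k)}=(M_1^{(k)},M')$. For all large $k$, all $\theta$ and all bounded smooth $n$,
\begin{equation}\label{ball}
\|n\|_{L^\infty}\le C\Big\{\|(\mathcal B_k^\theta)^*n\|_{L^\infty}+\sup_s|j_s(n)|\Big\}.
\end{equation}
Indeed, if this failed, the compactness argument of Lemma \ref{apriori} would produce a nonzero bounded solution with zero flux for some $(\cA^\theta)^*$. This is excluded by Step 2.

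The operator $\mathcal B_k^\theta$ is periodic in $x_1$, so its adjoint has a positive periodic solution $n_k^\theta$. By \eqref{ball} the flux is nonzero, and we normalize $|j(n_k^\theta)|=1$. Then $n_k^\theta$ is smooth in $\theta$, and $n_k^\theta\le C$ by \eqref{ball}. By Harnack's inequality and the gradient estimate,
\[
1=|j(n_k^\theta)|\le C\min_{\Sigma_s}n_k^\theta\quad\text{for every }s.
\]
We differentiate the equation and the normalization in $\theta$, and apply \eqref{ball} and the interior estimates inductively. This bounds all derivatives of $n_k^\theta$ in $(x,\theta)$, uniformly in $k$.

By uniqueness, $n_k^\theta(x)=m_k(\theta+M^{(k)}x)$, where $m_k(\theta)=n_k^\theta(0)$. A subsequence of $m_k$ converges in $C^\infty(\T^N)$ to a positive solution of \eqref{invm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $H=ap\cdot p+b\cdot p$, and let $M_0'$ be rational. Let $m_0$ be the solution given by Theorem \ref{cyl} for $(M_1,M_0')$, normalized by $\langle m_0\rangle=1$. Then $z_0=(0,0,m_0)$ is a regular solution.

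Since $M_1$ is Diophantine, the matrices $\Lambda=(0,M_1,M')$ with $|M'-M_0'|\le1$ belong to a single class $DC(K,\tau)$. For these matrices, $\|\Phi(z_0)\|_0\le C|M'-M_0'|$. Theorem \ref{stab} thus provides a regular solution $(w,\lambda,m)$ for all $M'$ in a neighborhood of $M_0'$. By Lemma \ref{uniq}, $\lambda=0$ and $w$ is constant, so $m$ solves \eqref{invm}.

The union of these neighborhoods is open and dense. The remaining conclusions follow from Theorem \ref{normal} and the proof of Theorem \ref{thm3}.
\end{proof}

\end{document}
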